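\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{algo}{Algorithm}
\newcommand{\eu}{\mathrm{e}}

\title{Congestion Games with an Adversary:\\
Tight Bounds beyond Symmetry and Linear Costs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider congestion games in which an adversary observes the choices of the players and spreads a budget evenly over the most heavily loaded resources. Harks, Henle, Klimm, Matuschke, and Schedel proved that a $K$-approximate pure Nash equilibrium exists, with the tight factor $K\approx1.1974$, if every player picks a single resource, all players have the same options, and costs are linear. We remove these three assumptions one after another. First, the factor $K$ remains valid for arbitrary nondecreasing costs. Second, if the players may also have different options, the smallest factor that can be guaranteed is exactly $L=(1+\sqrt{17})/4\approx1.2808$, and it cannot be lowered even for linear costs. In both cases we compute the equilibrium in polynomial time. Third, if strategies are arbitrary sets of at most $d$ resources, the smallest factor that can be guaranteed is $\Theta(\sqrt{\log d})$.
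\end{abstract}

\section{Introduction}
Leader-follower games are a standard model for systems that face a strategic attacker or inspector. With a single leader, predicting the outcome is an optimization problem. With several leaders, the anticipated reaction of the follower becomes part of a game among the leaders, and this game may have no pure equilibrium.

\citet{HHKMS22,HHKMS25} study this phenomenon in congestion games. The leaders choose resources and pay congestion costs. The follower then divides a fixed budget among the resources of maximum load, which harms their users. Exact equilibria need not exist, and the main theorem of these papers says how close one can get: there is always a profile in which no leader can reduce her cost by a factor of more than $K\approx1.1974$, and $K$ is best possible.

That theorem concerns leaders who choose one resource from a common set with linear costs. In applications, however, delays grow sharply near capacity, users have access to different facilities, and a route consists of several links. \citet{HHKMS22} ask whether their result survives for more general strategy spaces, and name asymmetric strategies and matroids as the first cases to consider. In this paper, we determine the best guarantee for general costs and for asymmetric singleton strategies, and its order of growth for arbitrary strategies.

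\subsection{Our Results and Proof Techniques}
Table~\ref{tab:results} summarizes the results.

\begin{table}[t]
\centering
\begin{tabular}{llll}
\toprule
strategies & costs & best guarantee & reference\\\midrule
symmetric singleton & linear & $K\approx1.1974$ & \citet{HHKMS22}\\
symmetric singleton & nondecreasing & $K\approx1.1974$ & Theorem~\ref{thm:K}\\
asymmetric singleton & linear or nondecreasing & $L\approx1.2808$ & Theorems~\ref{thm:L}, \ref{thm:Ltight}\\
sets of size $\le d$ & nondecreasing & $\Theta(\sqrt{\log d})$ & Theorems~\ref{thm:gen}, \ref{thm:gentight}\\
\bottomrule
\end{tabular}
\caption{The smallest $\alpha$ such that every game of the class has an $\alpha$-approximate pure Nash equilibrium.}
\label{tab:results}
\end{table}

Our first main result is that every singleton game with player-specific strategy sets and nondecreasing costs has an $L$-approximate equilibrium, where $L=(1+\sqrt{17})/4$. A matching lower bound holds already for linear costs. So the answer to the question above is negative: the factor $K$ fails for asymmetric players, and $L$ takes its place.

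The proof of \citet{HHKMS22} follows a sequence of deviations and keeps the loads sorted by cost coefficient, an order that is not available in our setting. We argue differently. We cap the loads, replace the adversary by a surcharge on the highest permitted load, and compute a greedy basis of a transversal matroid. These bases depend monotonically on the surcharge. We can therefore find one with exactly $p$ resources at the cap that is greedy for both surcharges $1/p$ and $1/(p+1)$. These are the shares of the budget seen by a player who leaves the top level and by a player who enters it.

Our second main result is that symmetric singleton games have $K$-approximate equilibria for \emph{all} nondecreasing costs. We show that the greedy profile can miss the factor $K$ in only one way, and that symmetry allows us to repair it. The running time is polynomial in the number of resources and the \emph{logarithm} of the number of players.

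Finally, we allow arbitrary strategies of size at most $d$. An approximate potential function shows that $O(\sqrt{\log d})$-approximate equilibria exist, regardless of the numbers of players and resources. We prove that this order is optimal, and that no constant factor is possible even for linear costs.

\subsection{Related Work}
The game goes back to \citet{HKM21}, who obtain exact equilibria for identical linear costs from a result on resource graph games with matroid strategies. The closest work is that of \citet{HHKMS22}. Besides the tight factor $K$, it contains an algorithm that finds the best approximate equilibrium of a given symmetric linear singleton game. The journal version \citep{HHKMS25} also lets players choose sets of resources. It shows that exact equilibria exist for matroids with identical linear costs, and may fail to exist for other strategy spaces or non-identical coefficients. Its approximation guarantee is again the factor $K$ for linear singleton games. We know of no earlier guarantee for the classes in the last three rows of Table~\ref{tab:results}.

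Several of our tools come from elsewhere. Splitting a resource into one slot per unit of load underlies the potential of \citet{Ros73}, and \citet{IMNSS05} exploit that only the order of the slot costs matters in singleton games. Shifting the weights of one class of matroid elements to control how many of them enter an optimal basis is a classical idea; see \citet{GT84}. Approximate potentials were studied by \citet{HKS14}. The device of applying Rosenthal's potential to a power of the costs and then comparing norms is taken from \citet{FLS17}, who use it for games without an adversary.

\section{The Model}
Write $[k]=\{1,\dots,k\}$. There are $n\ge1$ players and a set $R$ of $m$ resources. Player $i$ has a nonempty set $X_i$ of strategies, each a nonempty subset of $R$. In a profile $x$, the \emph{load} $\ell_r(x)$ is the number of players $i$ with $r\in x_i$. Each resource has a nondecreasing congestion cost function $c_r\colon\mathbb Z_{\ge1}\to\mathbb R_{\ge0}$. It is \emph{linear} if $c_r(k)=a_rk$ with $a_r\geq0$.

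Let $M(x)$ be the maximum load and $p(x)$ the number of resources attaining it. The adversary has a budget $B>0$. It spends $\kappa_r(x)=B/p(x)$ on each resource of load $M(x)$ and $\kappa_r(x)=0$ on all others. The cost of player $i$ is
\[
\pi_i(x)=\sum_{r\in x_i}\bigl(c_r(\ell_r(x))+\kappa_r(x)\bigr).
\]
After dividing all costs by $B$, we assume $B=1$ throughout.

In a \emph{singleton game} all strategies have size one, and we regard $X_i$ as a subset of $R$. Such a game is \emph{symmetric} if $X_i=R$ for all $i$. In examples, a player with only one strategy is called \emph{fixed}.

\begin{definition}
Let $\alpha\ge1$. A move of player $i$ from $x_i$ to $y_i\in X_i$ is \emph{$\alpha$-improving} if $\pi_i(x)>\alpha\,\pi_i(y_i,x_{-i})$. A profile without such a move is an \emph{$\alpha$-approximate pure Nash equilibrium ($\alpha$-PNE)}.
\end{definition}

The constants $K\approx1.1974$ and $L=(1+\sqrt{17})/4$ are the positive solutions of
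\begin{equation}\label{eq:KL}
K-\frac1{K^2}=\frac12\qquad\text{and}\qquad L-\frac1L=\frac12 .
\end{equation}
Since $K>1.19$, every $\alpha\ge K$ satisfies
\begin{equation}\label{eq:num}
\alpha-\frac1\alpha\ge\frac13\qquad\text{and}\qquad\frac1\alpha+\frac12\le\alpha^2 .
\end{equation}
In statements on running time, we count arithmetic operations, comparisons, and evaluations of the functions $c_r$.

\section{Computing $L$-approximate PNE}\label{sec:L}
In this section, we consider singleton games with arbitrary sets $X_i\subseteq R$. We describe Algorithm~\ref{alg:greedy}, show that it finds an $L$-PNE (Theorem~\ref{thm:L}), and prove that $L$ cannot be improved (Theorem~\ref{thm:Ltight}). We carry out the analysis for a general parameter $\alpha\ge K$, as we will reuse it in Section~\ref{sec:K}.

\subsection{An Algorithm Based on Greedy Bases}
A \emph{slot} is a pair $e=(r,k)\in R\times[n+1]$. Its \emph{level} is $k$ and its \emph{cost} is $c(e)=c_r(k)$. A profile $x$ \emph{occupies} the $n$ slots $(r,k)$ with $k\le\ell_r(x)$. Call a set of slots \emph{independent} if its slots can be assigned to distinct players so that player $i$ only receives a slot $(r,k)$ with $r\in X_i$. The independent sets form a transversal matroid of rank $n$ \citep{EF65}. The set occupied by a profile is independent.

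Given a linear order on a set $E$ of slots, the \emph{greedy basis} $G$ of $E$ is found by scanning $E$ and keeping each slot that preserves independence. We use two standard facts \citep{Oxl11}.
\begin{itemize}
\item[(G1)] The elements of $G$ that precede $e\in E$ span all predecessors of $e$. Moreover, $e\in G$ if and only if $e$ is not spanned by its predecessors.
\item[(G2)] Let $e\in G$, and let $e'\notin G$ be any slot such that $G-e+e'$ is independent. Then $e'$ is not spanned by the predecessors of $e$. In particular, if $e'\in E$, then $e'$ comes after $e$.
\end{itemize}
Fact (G2) follows from (G1), because $G-e$ spans the predecessors of $e$ but not $e'$.

For a \emph{surcharge} $\tau\in[0,1]$ and $z\ge0$, define
\[
f_\tau(z)=\max\Bigl\{z,\frac{z+\tau}{\alpha}\Bigr\}.
\]
This function is strictly increasing in $z$ and nondecreasing in $\tau$, and
\begin{equation}\label{eq:f}
z\le f_\tau(z)\le z+\tau\le\alpha f_\tau(z).
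\end{equation}
For a \emph{cap} $M$, let $E_M=R\times[M]$. The slots of level $M$ are the \emph{top slots} of $E_M$, and its other slots are \emph{low}. Give each low slot $e$ the weight $c(e)$ and each top slot $e$ the weight $f_\tau(c(e))$. Order $E_M$ by increasing weight, breaking ties first by increasing level and then by a fixed order on $R$. The slots of any one resource then appear in the order of their levels. Let $G(M,\tau)$ be the greedy basis of $E_M$ for this order.

\begin{lemma}\label{lem:greedy}
Suppose that $E_M$ has rank $n$.
\begin{itemize}
\item[(a)] $G(M,\tau)$ is the set occupied by some profile.
\item[(b)] If $\tau\ge\tau'$, then every top slot of $G(M,\tau)$ lies in $G(M,\tau')$, and every low slot of $G(M,\tau')$ lies in $G(M,\tau)$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Suppose that the basis contains $(r,k+1)$ but not $(r,k)$. Exchanging the two slots preserves independence, which contradicts (G2). Hence the basis contains an initial segment of the slots of each resource. An assignment of its $n$ slots to the players gives the profile.

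(b) Changing the surcharge affects neither the order among the low slots nor the order among the top slots. Raising it can only add predecessors to a top slot and remove predecessors from a low slot. Now apply (G1).
\end{proof}

Call $M\in\{0,\dots,n\}$ \emph{closed} if $G(M+1,1)$ consists of $n$ slots of $E_M$. Informally, level $M+1$ is not worth using for someone who bears the whole attack there. The value $0$ is not closed, and $n$ is closed by Lemma~\ref{lem:greedy}(a). Bisection between a non-closed and a closed value thus finds a closed $M$ such that $M-1$ is not closed. This does not require closedness to be monotone.

\begin{algo}\label{alg:greedy}
Input: a singleton game and $\alpha\ge K$.
\begin{enumerate}
\item Find a closed $M\in[n]$ such that $M-1$ is not closed.
\item For $k\in[m+1]$, let $p_k$ be the number of top slots in $G(M,1/k)$.
\item Let $p$ be the largest $k$ with $p_k\ge k$.
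\item Return a profile $x$ that occupies $G(M,1/p)$.
\end{enumerate}
\end{algo}

\begin{lemma}\label{lem:fixed}
Algorithm~\ref{alg:greedy} is well defined. We have $G(M,1/p)=G(M,1/(p+1))$, $M(x)=M$, and $p(x)=p$.
\end{lemma}
\begin{proof}
Since $M$ is closed, $E_M$ has rank $n$. Since $M-1$ is not closed, $G(M,1)$ contains a top slot. So $p_1\ge1$ and $p$ exists, and $p\le m$ because there are only $m$ top slots. Lemma~\ref{lem:greedy}(b) and the maximality of $p$ give $p\le p_p\le p_{p+1}\le p$. The two bases therefore have $p$ top slots and $n-p$ low slots each. By Lemma~\ref{lem:greedy}(b), they are equal.
\end{proof}

\subsection{Correctness of Algorithm~\ref{alg:greedy} for $\alpha=L$}
Fix $M$, $p$, and $x$ as computed by the algorithm. The greedy rule will take care of the moves that respect the cap. The following lemma prepares for the other moves.

\begin{lemma}\label{lem:up}
Let $s\in R$, and put
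\[
u=c_s(M+1)+1,\qquad h=\max\{u-1,\,u/\alpha\},\qquad D=\{e\in E_M: c(e)\le h\}.
\]
\begin{itemize}
\item[(a)] $D$ spans the slot $(s,M+1)$.
\item[(b)] $f_{1/2}(h)\le\alpha u$.
\item[(c)] $h+\delta\le\alpha u$ whenever $0\le\delta\le\min\{1,\alpha-1/\alpha\}$.
\end{itemize}
\end{lemma}
\begin{proof}
In the order that defines $G(M+1,1)$, the slot $(s,M+1)$ has weight $f_1(u-1)=h$. As $M$ is closed, this slot is not in the basis, so it is spanned by the basis elements preceding it. These elements lie in $E_M$ and have cost at most $h$. This proves (a).

For (b), note that $u\ge1$ and $h\le u$. By \eqref{eq:num}, we have $h+1/2\le\max\{u,(1/\alpha+1/2)u\}\le\alpha^2u$. Both terms in the definition of $f_{1/2}(h)$ are thus at most $\alpha u$. For (c), we have $u-1+\delta\le u\le\alpha u$ and $u/\alpha+\delta\le u/\alpha+(\alpha-1/\alpha)u=\alpha u$.
\end{proof}

\begin{lemma}\label{lem:main}
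Suppose that a move from $r$ to $s$ is $\alpha$-improving in $x$. Then $\ell_r(x)=\ell_s(x)=M$, $p=2$, and $\alpha<L$.
\end{lemma}
\begin{proof}
Let $e=(r,\ell_r(x))$ and $e'=(s,\ell_s(x)+1)$, and let $G$ be the set occupied by $x$. The profile after the move occupies $G-e+e'$, so this set is independent. By Lemma~\ref{lem:fixed}, we may apply (G2) with either of the surcharges $1/p$ and $1/(p+1)$.

First suppose that $\ell_s(x)<M$. Then $e'\in E_M$, and for both surcharges the weight of $e$ is at most that of $e'$. The cost after the move is always at least $c(e')$. There are four cases.
\begin{itemize}
\item \emph{Both slots are low.} The player pays $c(e)\le c(e')$.
\item \emph{Only $e'$ is a top slot.} The player pays $c(e)\le f_{1/(p+1)}(c(e'))\le c(e')+1/(p+1)$. The right-hand side is her cost after the move.
\item \emph{Only $e$ is a top slot.} By \eqref{eq:f}, she pays $c(e)+1/p\le\alpha f_{1/p}(c(e))\le\alpha c(e')$.
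\item \emph{Both are top slots.} Then $c(e)\le c(e')$, as $f_{1/p}$ is strictly increasing. Her share of the attack is $1/p$ before and after the move.
\end{itemize}
In none of these cases is the move $\alpha$-improving.

Hence $\ell_s(x)=M$. Take $u$, $h$, and $D$ from Lemma~\ref{lem:up}. The cost after the move is $u$. Consider the order for $\tau=1/(p+1)\le1/2$. The set $D$ spans $e'$, so by (G2) some slot of $D$ does not precede $e$. Every slot of $D$ has weight at most $f_\tau(h)$, and therefore so does $e$.

If $e$ is low, the player pays $c(e)\le f_{1/2}(h)\le\alpha u$, and the move is not $\alpha$-improving. So $e$ is a top slot, and $p\ge2$ because $r\ne s$. From $f_\tau(c(e))\le f_\tau(h)$ we get $c(e)\le h$, so the player pays at most $h+1/p$. By Lemma~\ref{lem:up}(c), the move can only be $\alpha$-improving if $1/p>\alpha-1/\alpha$. By \eqref{eq:num} this forces $p=2$, and then \eqref{eq:KL} gives $\alpha<L$.
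\end{proof}

\begin{theorem}\label{thm:L}
Every singleton game with nondecreasing costs has an $L$-PNE. Algorithm~\ref{alg:greedy} with $\alpha=L$ computes one in time polynomial in $n$ and $m$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:main}, the output has no $L$-improving move. The algorithm computes $O(m+\log n)$ greedy bases. Each requires sorting at most $m(n+1)$ slots and solving one bipartite matching problem per slot.
\end{proof}

\subsection{Tightness of $\alpha=L$}
In the following game, many players with very small costs dilute the attack, but only when the dilution works against stability.

\begin{theorem}\label{thm:Ltight}
For every $\alpha\in[1,L)$, there is a singleton game with linear costs that has no $\alpha$-PNE.
\end{theorem}
\begin{proof}
Choose $k$ so large that $1/L+1/(k+2)<1/\alpha$, and let $\varepsilon=1/(2k+4)$. For $j=0,\dots,k$, there are two resources $s_j,r_j$ and a player $j$ with $X_j=\{s_j,r_j\}$. The coefficients and the numbers of additional fixed players are as follows, where $j\in[k]$.
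\begin{center}
\begin{tabular}{lcccc}
\toprule
resource & $s_0$ & $r_0$ & $s_j$ & $r_j$\\\midrule
coefficient & $0$ & $1/(2L)$ & $0$ & $\varepsilon$\\
fixed players & $2$ & $1$ & $1$ & $0$\\
\bottomrule
\end{tabular}
\end{center}
Assume that an $\alpha$-PNE exists.

Suppose that player $0$ uses $s_0$. This resource has load $3$ and is attacked alone. Each player $j\in[k]$ would pay $0$ on $s_j$ and $\varepsilon$ on $r_j$, so she uses $s_j$. Player $0$ pays $1$. After a move to $r_0$, there would be $k+2$ resources of maximum load $2$, and she would pay $1/L+1/(k+2)<1/\alpha$. This is a contradiction.

Suppose that player $0$ uses $r_0$. The maximum load is $2$, and at most $k+2$ resources attain it. Each player $j\in[k]$ would pay at least $2\varepsilon$ on $s_j$ and $\varepsilon$ on $r_j$. As $\alpha<2$, she uses $r_j$. Now only $s_0$ and $r_0$ are attacked, and player $0$ pays $1/L+1/2=L$. On $s_0$ she would pay $1$, again a contradiction.
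\end{proof}

\section{Computing $K$-approximate PNE in Symmetric Games}\label{sec:K}
We now assume that $X_i=R$ for all players, and we run Algorithm~\ref{alg:greedy} with $\alpha=K$. Every set of at most $n$ slots is independent, so $G(M,\tau)$ consists of the first $n$ slots in the order. If the output $x$ is not a $K$-PNE, then by Lemma~\ref{lem:main} there are exactly two resources of load $M$, and a player wants to move from one to the other. We show that there is then a $K$-PNE with maximum load $M+1$.

\subsection{Repairing the Greedy Profile}
Suppose that $x$ is not a $K$-PNE, so that $p=2$ and $n,m\ge2$. Number the resources $r_1,\dots,r_m$ in the order of their top slots. Let $t_k=c_{r_k}(M)$, so that $t_1\le\dots\le t_m$, and let $t_{m+1}=\infty$. The profile $x$ occupies the first two top slots and the first $n-2$ low slots.

For $2\le k\le n$, let $b_k$ be the cost of the $(n-k+1)$-th low slot. This slot exists for $k\ge3$. If it does not exist for $k=2$, put $b_2=\infty$. Put $b_k=0$ for $k>n$. Then $b_2\ge b_3\ge\cdots$.

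Let the $K$-improving move go from $r$ to $s$, where $\{r,s\}=\{r_1,r_2\}$, and let $u=c_s(M+1)+1$. Then $c_r(M)>Ku-1/2>u-1\ge c_s(M)$. Hence $s=r_1$ and $r=r_2$. Using $u\ge1$ and \eqref{eq:KL}, we obtain
\begin{equation}\label{eq:t2}
t_1<u,\qquad t_2+\tfrac12>Ku,\qquad t_2>\bigl(K-\tfrac12\bigr)u=u/K^2 .
\end{equation}

\begin{lemma}\label{lem:b}
We have
\begin{itemize}
\item[(a)] $b_2>u$;
\item[(b)] $b_3\le Ku$;
\item[(c)] $b_k\le t_k+1/k$ for $3\le k\le\min\{m,n\}$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) The basis $G(M,1/2)$ contains the second top slot but not the $(n-1)$-th low slot. So $b_2\ge f_{1/2}(t_2)\ge(t_2+1/2)/K>u$.

(b) The set $D$ of Lemma~\ref{lem:up} spans a slot outside $D$, which in a symmetric game means $|D|\ge n$. For the surcharge $1/2$, all slots of $D$ have weight at most $f_{1/2}(h)\le Ku$. The same bound then holds for the first $n$ slots, which include the first $n-2$ low slots.

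(c) Since $k>p$, we have $p_k<k$. So $G(M,1/k)$ contains the $(n-k+1)$-th low slot but not the $k$-th top slot. Hence $b_k\le f_{1/k}(t_k)\le t_k+1/k$.
\end{proof}

Let $q\ge1$ be the smallest integer with
\begin{equation}\label{eq:q}
b_{q+2}\le K\,t_{q+1}.
\end{equation}
Our conventions ensure $q\le\min\{m,n-1\}$. Let $Y$ consist of the first $n-q-1$ low slots, the first $q$ top slots, and the slot $(r_1,M+1)$. The low slots in $Y$ cost at most $b_{q+2}$, and the low slots outside $Y$ cost at least $b_{q+1}$.

\begin{lemma}\label{lem:repair}
The set $Y$ is occupied by a profile $y$, and $y$ is a $K$-PNE.
\end{lemma}
\begin{proof}
We first observe that
\begin{equation}\label{eq:bq}
b_{q+1}>t_q\qquad\text{and}\qquad b_{q+1}>u/K .
\end{equation}
For $q=1$, this follows from $b_2>u>t_1$. For $q\ge2$, the minimality of $q$ and \eqref{eq:t2} give $b_{q+1}>Kt_q\ge Kt_2>u/K$.

The low slots of $r_1,\dots,r_q$ cost at most $t_q<b_{q+1}$, so they all belong to $Y$. Thus $Y$ contains an initial segment of the slots of each resource. As $|Y|=n$, it is occupied by a profile $y$. In $y$, resource $r_1$ has load $M+1$, the resources $r_2,\dots,r_q$ have load $M$, and all other loads are at most $M-1$.

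\emph{Players not on $r_1$.} Such a player is not attacked. Her cost $v$ is at most $b_{q+2}$, or else $q\ge2$ and $v\le t_q$. By \eqref{eq:q}, \eqref{eq:bq}, and Lemma~\ref{lem:b}(b), in both cases
\[
v\le b_{q+1},\qquad v\le Kt_{q+1},\qquad v\le b_3\le Ku .
\]
After a move to a resource of load at most $M-2$, she pays at least $b_{q+1}$. After a move to a resource of load $M-1$, she pays at least $t_{q+1}$. A move to one of $r_2,\dots,r_q$ creates a second resource of load $M+1$ and costs at least $t_2+1/2>u$. A move to $r_1$ costs $c_{r_1}(M+2)+1\ge u$. None of these moves is $K$-improving.

\emph{Players on $r_1$.} Such a player pays $u$. A move to a resource of load at most $M-2$ costs at least $b_{q+1}>u/K$. A move to one of $r_2,\dots,r_q$ costs at least $t_2+1>u$. A move to a resource of load $M-1$ is only possible if $q<m$. It leaves exactly $q+1$ resources with the maximum load $M$, so it costs at least $t_{q+1}+1/(q+1)$. For $q=1$, this exceeds $u$ by \eqref{eq:t2}. For $q\ge2$, it is at least $b_{q+1}>u/K$ by Lemma~\ref{lem:b}(c). Again no move is $K$-improving.
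\end{proof}

\subsection{The Guarantee and the Running Time}
\begin{theorem}\label{thm:K}
Every symmetric singleton game with nondecreasing costs has a $K$-PNE. Its load vector can be computed in time polynomial in $m$ and $\log n$.
\end{theorem}
\begin{proof}
Either $x$ is a $K$-PNE, or $y$ is one by Lemma~\ref{lem:repair}. Which case applies can be checked from the load vector of $x$.

To find the two load vectors, we need the greedy bases of Algorithm~\ref{alg:greedy}, the values $b_2,\dots,b_{m+2}$, and the low slots of $Y$. These are given by $O(m+\log n)$ prefixes of orders in which the slots of each resource appear by level. The position of a given slot in such an order is found by one binary search per resource. The number of slots that a resource contributes to a prefix is then found by a further binary search over its levels. So each prefix takes $O(m^2\log^2(n+1))$ steps.
\end{proof}

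The factor is optimal: \citet{HHKMS22} give a symmetric linear game with five players and three resources that has no $\alpha$-PNE for any $\alpha<K$.

\section{Arbitrary Strategy Spaces}
We now let the strategies be arbitrary sets of at most $d$ resources. A single move can then change the number of attacked resources by a lot, and this rules out a constant guarantee.

\subsection{An Approximate Potential Function}
A natural way to account for the attack in a potential is a harmonic sum over the attacked resources, but that sum grows with $m$. We raise all terms to a power slightly above $1$. This makes the sum converge and distorts the costs of the players by only a constant factor.

\begin{theorem}\label{thm:gen}
Suppose that all strategies have size at most $d$, and let $\alpha=4\eu\sqrt{2+\ln d}$. Then every sequence of $\alpha$-improving moves is finite. In particular, an $\alpha$-PNE exists.
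\end{theorem}
\begin{proof}
Let $Z=2+\ln d$, $\theta=1+1/(1+\ln d)$, and $g(j)=\sum_{k=1}^jk^{-\theta}$. Then $g(j)\le1+1/(\theta-1)=Z$ for all $j$, and $d^{\theta-1}\le\eu$. We show that every $\alpha$-improving move strictly decreases
\[
\Psi(x)=\sum_{r\in R}\sum_{k=1}^{\ell_r(x)}c_r(k)^\theta+\frac{Z\,M(x)+g(p(x))}{\sqrt Z}.
\]
Fix a player $i$ and $x_{-i}$. Let $\ell^0$ be the load vector of the other players, $M_0$ its maximum, and $p_0\ge1$ the number of resources attaining it. For $S\in X_i$, write $\pi_i(S,x_{-i})=C(S)+\kappa(S)$, where $C(S)=\sum_{r\in S}c_r(\ell^0_r+1)$ and $\kappa(S)$ is her share of the attack. Put
\begin{align*}
P(S)&=\sum_{r\in S}c_r(\ell^0_r+1)^\theta,\\
\Delta(S)&=Z\bigl(M(S,x_{-i})-M_0\bigr)+g\bigl(p(S,x_{-i})\bigr)-g(p_0).
\end{align*}
Up to a term that does not depend on $S$, we have $\Psi(S,x_{-i})=P(S)+\Delta(S)/\sqrt Z$. Since $|S|\le d$, the power mean inequality gives
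\begin{equation}\label{eq:norm}
C(S)^\theta/\eu\le P(S)\le C(S)^\theta .
\end{equation}

Call $S$ \emph{raising} if it contains $j\ge1$ resources with $\ell_r^0=M_0$. In this case
\[
\kappa(S)=1,\qquad\Delta(S)=Z+g(j)-g(p_0).
\]
If $S$ is not raising, let $j\ge0$ be the number of its resources with $\ell^0_r=M_0-1$. In this case
\[
\kappa(S)=\frac{j}{p_0+j},\qquad\Delta(S)=g(p_0+j)-g(p_0).
\]

\begin{claim}\label{cl:1}
$0\le\Delta(S)\le2Z\,\kappa(S)^\theta$.
\end{claim}
If $S$ is raising, this follows from $0\le g\le Z$. Otherwise, we have $k/(p_0+k)\le\kappa(S)$ for $k\in[j]$. Hence $0\le\Delta(S)=\sum_{k=1}^j(p_0+k)^{-\theta}\le\kappa(S)^\theta g(j)\le Z\kappa(S)^\theta$.

\begin{claim}\label{cl:2}
If $\kappa(S)>2\kappa(S')$, then $\Delta(S)-\Delta(S')\ge\kappa(S)^\theta/(2\eu)$.
\end{claim}
As $\kappa(S')<1$, the strategy $S'$ is not raising. Let $j$ and $j'$ be the numbers associated with $S$ and $S'$. If $S$ is raising, the difference is $Z+g(j)-g(p_0+j')\ge1$. Otherwise $j>j'$, and $j'/(p_0+j)\le\kappa(S')<j/(2(p_0+j))$ shows that $j'<j/2$. Since $j\le d$, we get
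\[
\Delta(S)-\Delta(S')\ge\frac{j-j'}{(p_0+j)^\theta}\ge\frac{j^{1-\theta}}2\,\kappa(S)^\theta\ge\frac{\kappa(S)^\theta}{2\eu}.
\]

Now let the move from $S$ to $S'$ be $\alpha$-improving, and put $\gamma=\alpha/2=2\eu\sqrt Z$. Then $C(S)$ or $\kappa(S)$ exceeds $\gamma\,(C(S')+\kappa(S'))$.

If $C(S)$ does, then \eqref{eq:norm}, $\gamma^\theta\ge\gamma$, and Claim~\ref{cl:1} yield
\[
P(S)>\frac\gamma\eu\bigl(C(S')+\kappa(S')\bigr)^\theta\ge2\sqrt Z\bigl(C(S')^\theta+\kappa(S')^\theta\bigr)\ge P(S')+\frac{\Delta(S')}{\sqrt Z}.
\]
As $\Delta(S)\ge0$, the potential decreases.

If $\kappa(S)$ does, then Claim~\ref{cl:2} applies and yields
\[
\frac{\Delta(S)-\Delta(S')}{\sqrt Z}\ge\frac{\kappa(S)^\theta}{\gamma}>C(S')^\theta\ge P(S').
\]
As $P(S)\ge0$, the potential decreases in this case as well.
\end{proof}

\subsection{Tightness of the Order $\sqrt{\log d}$}
In the construction, many players avoid small shares of the attack, and the congestion they cause adds up for one player with a large strategy.

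\begin{theorem}\label{thm:gentight}
For every $d\ge1$, there are games with strategies of size at most $d$ that have
\begin{itemize}
\item[(a)] nondecreasing costs and no $\alpha$-PNE with $\alpha^2<\ln d-1$;
\item[(b)] linear costs and no $\alpha$-PNE with $\alpha^2<\sqrt{\ln d}-2$.
\end{itemize}
\end{theorem}
\begin{proof}
For an integer $\lambda\ge1$ to be chosen below, define $\sigma>0$ and $w_1,\dots,w_d$ by
\[
\sigma^2=\sum_{j=1}^d\frac1{j\lambda+1},\qquad w_j=\frac1{\sigma(j\lambda+1)}.
\]
Note that $\sum_jw_j=\sigma$. There is a resource $s_0$ with $\lambda+2$ fixed players. For each $(j,k)\in[d]\times[\lambda]$, there is a resource $s_{jk}$ with $\lambda+1$ fixed players. All these resources have congestion cost zero. In addition, there are resources $r_1,\dots,r_d$ whose nondecreasing costs will satisfy
\begin{equation}\label{eq:req}
c_{r_j}(1)>0,\qquad c_{r_j}(\lambda+1)=w_j,\qquad\sum_{j=1}^dc_{r_j}(1)\le\frac1\sigma .
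\end{equation}
Player $0$ chooses between $\{s_0\}$ and $T=\{r_1,\dots,r_d\}$. Player $(j,k)$ chooses between $\{s_{jk}\}$ and $\{r_j\}$. The load of $r_j$ is at most $\lambda+1$, so $r_j$ is never attacked. Assume that there is an $\alpha$-PNE with $\alpha<\sigma$.

Suppose that player $0$ uses $s_0$, which then has load $\lambda+3$ and is attacked alone. Each player $(j,k)$ would pay $0$ on $s_{jk}$ and a positive amount on $r_j$, so she uses $s_{jk}$. Player $0$ pays $1$ and would pay at most $1/\sigma$ on $T$, a contradiction.

Suppose that player $0$ uses $T$, so that the maximum load is $\lambda+2$. If some player $(j,k)$ uses $s_{jk}$, take one with the largest $j$. At most $j\lambda+1$ resources are attacked, so she pays at least $\sigma w_j$. On $r_j$ she would pay at most $w_j$, which is impossible in an $\alpha$-PNE. Hence every $r_j$ has load $\lambda+1$. Player $0$ pays $\sigma$ and would pay $1$ on $s_0$, a contradiction.

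It remains to choose $\lambda$ and the costs. Let $H=\sum_{j=1}^d1/j\ge\ln d$.

For (a), take $\lambda=1$, $c_{r_j}(1)=w_d$, and $c_{r_j}(k)=w_j$ for $k\ge2$. Then \eqref{eq:req} holds because $dw_d\le1/\sigma$, and $\sigma^2\ge H-1$.

For (b), take $\lambda=\lceil\sqrt H\,\rceil$ and $c_{r_j}(k)=kw_j/(\lambda+1)$. Since $\sigma^2\le H/\lambda\le\lambda$, we have $\sum_jc_{r_j}(1)=\sigma/(\lambda+1)\le1/\sigma$, so \eqref{eq:req} holds. Finally, $\sigma^2\ge H/(\lambda+1)\ge H/(\sqrt H+2)\ge\sqrt H-2$.
\end{proof}

\section{Conclusion}
We determined how the guarantee of \citet{HHKMS22} depends on its assumptions. Linearity of the costs is not needed. Dropping symmetry raises the optimal factor from $K$ to $L$. Allowing strategies of size $d$ raises it to $\Theta(\sqrt{\log d})$.

Some questions remain open. For bases of matroids of rank at most $d$, our results place the optimal factor between $L$ and $O(\sqrt{\log d})$. We do not know whether it is bounded, as the strategies of player $0$ in Theorem~\ref{thm:gentight} are not the bases of a matroid. For arbitrary strategies with linear costs, there is a gap between $\Omega((\log d)^{1/4})$ and $O(\sqrt{\log d})$. Theorem~\ref{thm:gen} gives convergence but no polynomial bound on the number of moves. Finally, it would be interesting to know whether the best approximate equilibrium of a given asymmetric singleton game can be found efficiently.

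\end{document}
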